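\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem*{Not}{Notation}
\newtheorem*{Def}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Whitehead groups by d\'evissage]
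{Whitehead groups of solvable linear groups by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algebraic proof of the theorem of Farrell and Linnell that
torsion-free virtually solvable linear groups have trivial Whitehead
group.  We first reduce it to a statement about groups mapping to a
virtually abelian group, and then prove that statement by d\'evissage
on the unit cubes of a Euclidean space.  The argument uses no case of
the Farrell--Jones conjecture, no controlled topology or algebra, and
no induction theory for finite groups.
\end{abstract}

\keywords{Whitehead group, solvable group, d\'evissage, regular
coherent ring}
\subjclass[2020]{Primary: 19B28; Secondary: 19D35, 20F16}

\maketitle

\section{Introduction} \label{Sintro}

Our subject is the vanishing of Whitehead groups of solvable groups.
For a group $G$ we write $\Wh(G)$ for the quotient of $K_1(\Z G)$ by
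the classes of the units $\pm g$, and we say that $G$ has a property
\emph{virtually} if some subgroup of finite index has it.  We shall
give a new proof of the following result of Farrell and Linnell
\cite[theorem 1.1]{FL}.

\begin{Thm} \label{T1}
If a subgroup $G$ of $\GL_n(\mathbb{C})$ is torsion-free and virtually
solvable, then $\Wh(G)=0$.
\end{Thm}

The deduction in \cite{FL} is brief, but it rests on three deep
theorems: the fibered isomorphism conjecture for virtually abelian
groups \cite{FJ}, the vanishing of $\Wh$ for torsion-free virtually
polycyclic groups \cite{FH}, and Waldhausen's theorem on generalized
free products \cite{Wald}.  The later treatments of virtually abelian
and virtually polycyclic groups \cite{Quinn,BFL} still combine
controlled methods with induction from hyperelementary subgroups.
Wegner's proof of the Farrell--Jones conjecture for virtually solvable
groups \cite{Weg}, which contains Theorem \ref{T1}, needs geodesic
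flows as well.

We use none of these results, and the vanishing theorem of \cite{FH}
comes out along the way.  Besides the elementary properties of
Whitehead torsion, the only $K$-theory we quote is the localization
sequence in degrees $\le 0$ and the Bass--Heller--Swan formula.  To
state the result on which everything depends we need a definition.

\begin{Def}
A ring is \emph{regular coherent} if every finitely presented module
has a finite resolution by finitely generated projective modules.  A
group $H$ is \emph{admissible} if for all $k\ge0$ the ring
$\Z[H\times\Z^k]$ is regular coherent and $\Wh(H\times\Z^k)=0$.
\end{Def}

\begin{Thm} \label{T2}
Let $p\colon G\to Q$ be a homomorphism to a finitely generated
virtually abelian group.  If $p^{-1}(F)$ is admissible for every finite
subgroup $F$ of $Q$, then $\Wh(G\times\Z^k)=0$ for all $k\ge0$.
\end{Thm}

This statement can also be extracted from \cite{FJ} and \cite{Wald};
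our contribution is its direct proof.  The group $G$ acts on a
Euclidean space, permuting the unit cubes.  Every element of $\Wh(G)$
is the torsion of a complex of diagrams on the cubes which is built
from \emph{half-open} cubes by taking cones and direct summands.
Half-open cubes have no torsion, so the problem is to dispose of the
summands.  If we fix the directions in which the cubes are half-open,
then there are no nonzero maps between different cubes, and d\'evissage
solves the problem.  An induction on the sets of directions does the
rest.  Coherence is needed only for stabilizers, which matters because
$\Z G$ need not be coherent (take $G=\Z\wr\Z$).

Several ingredients are borrowed.  In dimension one the argument is
essentially Waldhausen's proof that Nil groups of regular coherent rings
vanish \cite{Wald}.  Passing to a lattice whose basis is permuted is an
idea from Moody's induction theorem for $G_0$ \cite{Moody,CW}.  The
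d\'evissage in Lemma \ref{Lfilt} goes back to Ringel \cite{Ringel}, and
we use it as Burklund and Levy do \cite[proposition 2.4]{BL}.  Their
paper, which treats polynomial extensions in several variables without
assuming these to be coherent, is the closest in method to ours.  The
comparison of quotient categories in Proposition \ref{Pgood} is modelled
on Thomason's excision \cite{TT}, and the use of the factors $\Z^k$ is
due to Bass \cite{Bass}.

Section \ref{Srequired} collects the results we need.  In Section
\ref{ST1} we deduce Theorem \ref{T1} from Theorem \ref{T2}, which is
proved in Section \ref{ST2}.  The other theorems of \cite{FL} concern
the fibered isomorphism conjecture itself and are not considered here.

\section{Localization and other required results} \label{Srequired}

\begin{Not}
Modules are left modules and $\Sigma$ is the shift of complexes.  A
full triangulated subcategory is \emph{thick} if it is closed under
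direct summands.  Our triangulated categories and functors come from
categories of chain complexes, so they have $K$-groups $K_n$ for
$n\le0$ \cite{Sch}; here $K_0$ is the Grothendieck group of the
idempotent completion.  If $A$ is a small differential graded (dg)
category, then $K_n(A)$ refers to the perfect $A$-modules, and
$A[\Z^k]=A\otimes\Z[\Z^k]$.

We write $\tau\in\Wh(G)$ for the torsion of a finite acyclic complex
of based free $\Z G$-modules, or of a chain equivalence.  It is additive
on based short exact sequences and on composites, and is invariant
under chain homotopy; see \cite{Cohen}.
\end{Not}

\begin{Lem} \label{Lloc}
A thick subcategory $\cN$ of $\cT$ gives an exact sequence
\[
K_0\cN\to K_0\cT\to K_0(\cT/\cN)\to K_{-1}\cN\to K_{-1}\cT\to\cdots.
\]
A fully faithful exact functor whose image generates its target as a
thick subcategory induces isomorphisms on all these $K$-groups.
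\end{Lem}
\begin{proof}
See \cite[theorem 1]{Sch}, which extends \cite{TT}.
\end{proof}

\begin{Lem} \label{LBHS}
\begin{enumerate}[\normalfont(i)]
\item $\Wh(\Z^k)=0$ for all $k$.  If $\Wh(H\times\Z)=0$, then every
finitely generated projective $\Z H$-module is stably free.
\item Let $A$ be a small dg category.  If $K_0(A)\to K_0(A[\Z^k])$ is
onto for all $k$, then $K_n(A)=0$ for all $n<0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is in \cite{BHS} and \cite[chapter XII]{Bass}.  The
Bass--Heller--Swan formula
\[
K_n(A[\Z])\cong K_n(A)\oplus K_{n-1}(A)\oplus NK_n(A)\oplus NK_n(A),
\]
in which the first summand comes from the inclusion of $A$, holds for
dg categories \cite{Sau}.  Applying it $k\ge1$ times shows that
$K_{-k}(A)$ is a summand of the cokernel of $K_0(A)\to K_0(A[\Z^k])$.
This gives (ii).
\end{proof}

\begin{Lem} \label{Lreg}
If $H$ is torsion-free and its finitely generated subgroups are
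virtually polycyclic, then $\Z H$ is regular coherent.
\end{Lem}
\begin{proof}
A finitely presented $\Z H$-module is induced from a finitely generated
subgroup, and induction is exact.  So we may take $H$ to be virtually
polycyclic.  Then $\Z H$ is Noetherian \cite{Hall}.  It has finite global
dimension because $H$ has finite cohomological dimension, by Serre's
theorem \cite[theorem VIII.3.1]{Brown}.
\end{proof}

\begin{Lem} \label{Lfilt}
Let $\cE$ be a full additive subcategory of an abelian category, closed
under kernels and cokernels.  Then the class $\cF$ of objects having a
finite filtration with quotients in $\cE$ is closed under kernels,
cokernels and extensions.
\end{Lem}
\begin{proof}
Extensions are clear.  Let $f\colon M\to N$ be a map in $\cF$.  First
suppose that $M\in\cE$, and use induction on the length of a filtration
of $N$.  Let $N/N'\in\cE$ be its top quotient.  Then $M'=f^{-1}(N')$
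lies in $\cE$, and the inductive hypothesis applies to
$f'\colon M'\to N'$.  Now $\ker f=\ker f'$, and $\coker f$ is an
extension of $\coker(M\to N/N')\in\cE$ by $\coker f'$.

In general use induction on the length of a filtration of $M$, with
bottom term $M'\in\cE$.  By the first case $M'\cap\ker f$ and $N/f(M')$
lie in $\cF$, so the inductive hypothesis applies to
$f''\colon M/M'\to N/f(M')$.  Finally $\coker f=\coker f''$, and
$\ker f$ is an extension of $\ker f''$ by $M'\cap\ker f$.
\end{proof}

\section{Proof of Theorem \ref{T1}} \label{ST1}

In this section we assume Theorem \ref{T2}.

\begin{Lem} \label{Lpoly}
Every group $H$ as in Lemma \ref{Lreg} is admissible.
\end{Lem}
\begin{proof}
Lemma \ref{Lreg} applies to $H\times\Z^k$, so only the Whitehead groups
are in question.  These commute with directed unions.  Hence we may
suppose that $H$ is virtually polycyclic, and argue by induction on its
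Hirsch length.  The trivial group is covered by Lemma \ref{LBHS}(i).
Otherwise $H$ has a nontrivial normal poly-$\Z$ subgroup $H_1$ of finite
index, and $Q=H/[H_1,H_1]$ is infinite, finitely generated and virtually
abelian.  The preimages of the finite subgroups of $Q$ have smaller
Hirsch length than $H$.  They are therefore admissible, and Theorem
\ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
As before it is enough to treat finitely generated $G$.  Malcev's
theorem \cite[15.1.4]{Rob} provides a triangularizable normal subgroup
$G_1$ of finite index in $G$.  Then $N=[G_1,G_1]$ is nilpotent, and
$G/N$ is finitely generated and virtually abelian.  The preimage of a
finite subgroup of $G/N$ is torsion-free and virtually nilpotent, so it
is admissible by Lemma \ref{Lpoly}.  Now apply Theorem \ref{T2} to
$G\to G/N$.
\end{proof}

\begin{Rem}
Linearity entered only through Malcev's theorem.  The same proof works
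for any torsion-free group which has a locally virtually polycyclic
normal subgroup with virtually abelian quotient.
\end{Rem}

\section{Proof of Theorem \ref{T2}} \label{ST2}

There is nothing to prove if $Q$ is finite.  Otherwise $Q$ has a normal
subgroup $\Z^d$, $d\ge1$, with finite quotient $F$.  Then $Q$ embeds in
the wreath product $\Z^d\wr F$ \cite[theorem 2.6A]{DM}, and hence in
\[
W=\Z^I\rtimes\Sym(I)
\]
for some finite set $I$.  So we may take $Q=W$.  Throughout this section
$G$ is any group with a homomorphism to $W$ under which the preimages of
finite subgroups are admissible.  This assumption is inherited by
$G\times\Z^k$ and by the preimage of any subgroup of $W$.  In particular
it will be enough to prove that $\Wh(G)=0$.  Through $W$, the group $G$
acts on $I$ and on $\R^I$.

\begin{Def}
Divide $\R$ into vertices $\{a\}$ and open edges $(a,a+1)$, where
$a\in\Z$.  A \emph{brick} is a product $c=\prod_{i\in I}c_i$ in which
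each $c_i$ is a vertex, an open edge, or a half-open edge $[a,a+1)$ or
$(a,a+1]$.  Its \emph{type} $t(c)$ is the set of $i$ for which $c_i$ is
half-open.  A \emph{cell} is a brick of empty type.  For cells we write
$\rho\le\sigma$ if $\rho$ lies in the closure $\bar\sigma$.
\end{Def}

The stabilizer of a brick $c$ in $W$ fixes its centre and is therefore
finite.  So its stabilizer $G_c$ in $G$ is admissible.  By Lemma
\ref{LBHS}(i), every finitely presented $\Z G_c$-module has a finite
resolution by finitely generated \emph{free} modules.

A \emph{diagram} $M$ consists of abelian groups $M(\sigma)$, one for each
cell, and functorial maps $M(\sigma)\to M(\rho)$ for $\rho\le\sigma$.  A
\emph{$G$-diagram} has in addition a compatible action
$g\colon M(\sigma)\to M(g\sigma)$ of $G$.  The $G$-diagrams form an
abelian category.

Let $X=\prod X_i$, where each $X_i$ is a union of vertices and open
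edges.  Let $\Z_X$ be the diagram with value $\Z$ on the cells in $X$,
identity maps between these, and value $0$ elsewhere.  Let
\[
G[X]=\bigoplus_{g\in G}\Z_{gX}
\]
be the induced $G$-diagram, so that $\Hom_G(G[X],M)=\Hom(\Z_X,M)$.
Cutting one factor $X_i$ into a relatively closed union of cells and its
complement cuts $X$ into pieces $X'$ and $X''$, and gives an exact
sequence
\begin{equation} \label{Ecut}
0\longrightarrow G[X']\longrightarrow G[X]\longrightarrow G[X'']
\longrightarrow0.
\end{equation}

For a cell $\sigma$ put $P_\sigma=G[\bar\sigma]$.  Since
$\Hom_G(P_\sigma,M)=M(\sigma)$, this is projective.  A \emph{cellular
complex} is a bounded complex of finite direct sums of the $P_\sigma$.
On the line, if $e$ is an open edge with ends $v$ and $w$, then
$\Z_w\to\Z_{\bar e}$ resolves $\Z_{e\cup v}$ and
$\Z_v\oplus\Z_w\to\Z_{\bar e}$ resolves $\Z_e$.  Tensor products of these
complexes and of the $\Z_v$ resolve $\Z_c$ for any brick $c$, and on
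inducing we get a cellular resolution $C(c)$ of $G[c]$.  If $i\in t(c)$,
then filtering by degree in the other factors shows that the resolution
of $\Z_c$ has a finite filtration whose quotients are shifts of complexes
\begin{equation} \label{Eelem}
\Z_{\bar\rho}\longrightarrow\Z_{\bar\sigma},\qquad
\text{$\rho$ obtained by replacing the edge $\sigma_i$ by one of its
ends.}
\end{equation}

\begin{Not}
A \emph{family} is a $G$-invariant collection $\cU$ of subsets of $I$
which contains every superset of each of its members.  The collection
of all supersets of $J$ in $I$ is denoted by $J^\uparrow$.  We let
$\cT(G,\cU)$ be the thick subcategory of the bounded derived category of
$G$-diagrams generated by the $G[c]$ with $t(c)\in\cU$.  It is idempotent
complete, and its objects are isomorphic to bounded complexes of finitely
generated projectives.  We call it \emph{good} if its negative $K$-groups
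vanish and its $K_0$ is generated by the classes of these $G[c]$.
\end{Not}

\begin{Lem} \label{Ldev}
Suppose that $J\subseteq I$ is $G$-invariant.  Then every object of
$\cT(G,J^\uparrow)$ is obtained from the $G[c]$ with $t(c)=J$ by finitely
many shifts and cones, and $\cT(G,J^\uparrow)$ is good.
\end{Lem}
\begin{proof}
By \eqref{Ecut} the $G[c]$ with $t(c)=J$ generate $\cT(G,J^\uparrow)$ as
a thick subcategory.  Let $c$ and $c'$ have type $J$, let $V$ and $V'$ be
abelian groups, and consider a nonzero map
$V\otimes\Z_c\to V'\otimes\Z_{c'}$.  The source is generated by its value
on the largest cell $\sigma$ of $c$, and every value of the target embeds
in its value on the smallest cell $\sigma'$ of $c'$.  So the map is
nonzero at $\sigma$ and at $\sigma'$, whence $\sigma\subseteq c'$ and
$\sigma'\subseteq c$.  For $i\notin J$ this says that $c_i=c_i'$, and for
$i\in J$ it says that $c_i$ and $c_i'$ have the same edge and the same
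vertex.  Thus $c=c'$, and then the map comes from a unique homomorphism
$V\to V'$.

For a finitely presented $\Z G_c$-module $V$, let $E_c(V)$ be the
$G$-diagram induced from the $G_c$-diagram $V\otimes\Z_c$.  The functor
$E_c$ is exact and $E_c(\Z G_c)=G[c]$.  By the previous paragraph and
adjunction it is fully faithful, and there are no nonzero maps
$E_c(V)\to E_{c'}(V')$ if $c$ and $c'$ lie in different orbits.  As the
rings $\Z G_c$ are coherent, the category $\cE$ of finite direct sums of
the $E_c(V)$ with $t(c)=J$ is closed under kernels and cokernels.

Let $\cF$ be as in Lemma \ref{Lfilt}.  By that lemma the bounded
complexes with homology in $\cF$ form a thick subcategory, which must
contain $\cT(G,J^\uparrow)$.  Such a complex is obtained by shifts and
cones from its homology, and hence from diagrams $E_c(V)$.  A finite free
resolution of $V$ resolves $E_c(V)$ by finite sums of copies of $G[c]$.
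This proves the first assertion, and with it the statement about $K_0$.

Now let $A$ be the dg category of the complexes $C(c)$ with $t(c)=J$, so
that $\cT(G,J^\uparrow)$ is the category of perfect $A$-modules.
Replacing $G$ by $G\times\Z^k$ tensors each $C(c)$, and each complex of
maps between them, with $\Z[\Z^k]$.  That is, it replaces $A$ by
$A[\Z^k]$.  The first assertion for $G\times\Z^k$ shows that
$K_0(A)\to K_0(A[\Z^k])$ is onto.  So the negative $K$-groups vanish by
Lemma \ref{LBHS}(ii).
\end{proof}

\begin{Not}
A \emph{$J$-brick} is a brick $c$ of type $J$ whose factors outside $J$
are vertices.  Replacing each of these vertices $\{a\}$ by $[a-m,a+m]$
gives a set $c(m)$, and replacing each by $\R$ gives a set $\hat c$.  We
write $\iota_m\colon G[c]\to G[c(m)]$ for the inclusion.
\end{Not}

\begin{Lem} \label{Lquot}
Let $J$ be a minimal member of a family $\cU$, let
$\cU'=\cU\setminus\{gJ\mid g\in G\}$, and put
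$\cQ=\cT(G,\cU)/\cT(G,\cU')$.  Then $\cQ$ is generated as a thick
subcategory by the $G[c]$ with $c$ a $J$-brick.  For $J$-bricks $b$ and
$c$ and $n\in\Z$,
\[
\Hom_{\cQ}(G[b],\Sigma^nG[c])\cong
\varinjlim_m\Ext^n_G(G[b],G[c(m)])\cong
\bigoplus_{g\in G,\ gJ=J}\Ext^n(\Z_b,\Z_{g\hat c}),
\]
where an element $f$ of the middle group corresponds to $\iota_m^{-1}f$.
\end{Lem}
\begin{proof}
Since $G[gc]\cong G[c]$, the bricks of type $J$ generate $\cQ$.  Bricks
whose type strictly contains $J$ vanish in $\cQ$.  So \eqref{Ecut} allows
us to replace an open edge in a direction outside $J$ by a vertex, at the
cost of a shift.  This proves the first assertion.  Similarly $c(m)$ is
obtained from $c$ by successively attaching half-open edges in directions
outside $J$, so $\iota_m$ is invertible in $\cQ$.

Let $b$ be any brick.  If $i\in t(b)\setminus gJ$, then the $i$th factor
of $g\hat c$ is $\R$.  Hence $\Z_{g\hat c}(\sigma)\to\Z_{g\hat c}(\rho)$
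is bijective for every pair as in \eqref{Eelem}, and so
$\Ext^*(\Z_b,\Z_{g\hat c})=0$.  As $G[\hat c]$ is the union of the
$G[c(m)]$ and $C(b)$ is cellular, it follows that
\[
\varinjlim_m\Ext^n_G(G[b],G[c(m)])=\Ext^n_G(G[b],G[\hat c])
=\bigoplus_{g\in G,\ t(b)\subseteq gJ}\Ext^n(\Z_b,\Z_{g\hat c}).
\]
For $t(b)=J$ this is the second isomorphism.  For $t(b)\in\cU'$ the sum
is empty, because each $gJ$ is minimal in $\cU$.  Therefore every map
from an object of $\cT(G,\cU')$ to $G[c(m)]$ becomes zero when $m$ is
increased sufficiently.

Now let $T\in\cT(G,\cU)$.  A map $T\to G[c]$ in $\cQ$ is a fraction
$s^{-1}f$, where $s\colon G[c]\to Y$ has its cone in $\cT(G,\cU')$.  For
large $m$ the composite $\Sigma^{-1}\cone(s)\to G[c]\to G[c(m)]$ is zero.
Thus $\iota_m=rs$ for some $r$, and $s^{-1}f=\iota_m^{-1}(rf)$.  On the
other hand a map $T\to G[c(m)]$ which is zero in $\cQ$ factors through an
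object of $\cT(G,\cU')$, so it vanishes in the limit.  Taking
$T=\Sigma^{-n}G[b]$ gives the first isomorphism.
\end{proof}

\begin{Prop} \label{Pgood}
The category $\cT(G,\cU)$ is good for every family $\cU$.
\end{Prop}
\begin{proof}
We use induction on the number of members of $\cU$, for all $G$ at once;
the empty family gives the zero category.  Choose $J$, $\cU'$ and $\cQ$
as in Lemma \ref{Lquot}, let $H$ be the stabilizer of $J$ in $G$, and put
\[
\cQ_H=\cT(H,J^\uparrow)\big/\cT(H,J^\uparrow\setminus\{J\}).
\]
The numerator is good by Lemma \ref{Ldev}, and the denominator is good by
induction.  By Lemma \ref{Lloc} the negative $K$-groups of $\cQ_H$
vanish, and $K_0\cQ_H$ is generated by the $H[c]$ with $t(c)\supseteq J$.

Inducing diagrams from $H$ to $G$ is exact and sends $H[X]$ to $G[X]$, so
it gives a functor $\cQ_H\to\cQ$.  Apply Lemma \ref{Lquot} to both
categories.  Both are generated by the $J$-bricks, and the direct sum in
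that lemma is the same for $H$ as for $G$.  So the functor is bijective on
maps of all degrees between generators.  It is therefore fully faithful,
and by Lemma \ref{Lloc} it induces isomorphisms on $K$-groups.  Finally
$\cT(G,\cU')$ is good by induction, and the exact sequences
\[
K_n\cT(G,\cU')\longrightarrow K_n\cT(G,\cU)\longrightarrow K_n\cQ
\qquad(n\le0)
\]
show that $\cT(G,\cU)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cP=\cT(G,\emptyset^\uparrow)$ and
$\cN=\cT(G,\emptyset^\uparrow\setminus\{\emptyset\})$.  By Lemma
\ref{Ldev}, every object of $\cP$ is isomorphic to a cellular complex.
For a $G$-diagram $M$, let $\Lambda M$ be the $\Z G$-module obtained by
taking the colimit of $M$ over all cells.  Then $\Lambda P_\sigma=\Z G$.
The group $\Hom_G(P_\rho,P_\sigma)=P_\sigma(\rho)$ is free abelian on the
$g\in G$ with $\rho\le g\sigma$, and $\Lambda$ sends such a $g$ to right
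multiplication by $g$.  Thus $\Lambda$ turns a cellular complex $C$ into a
finite complex of based free $\Z G$-modules.  When $\Lambda C$ is acyclic
we write $\tau(C)\in\Wh(G)$ for its torsion.

We first check that $\tau(C)=0$ if $C$ is contractible.  We may take the
cells occurring in $C$ from a set of orbit representatives, since this
changes the bases only by elements of $G$.  The summands $P_\sigma$ with
$\dim\sigma\ge r$ form a subcomplex, which is preserved by the contraction.
Each quotient of the resulting filtration is a direct sum of contractible
complexes involving a single $P_\sigma$.  As $\End_G(P_\sigma)$ is spanned
by $G_\sigma$, the torsion of such a complex comes from
$\Wh(G_\sigma)=0$.  Hence $\tau(C)=0$.

If $c$ is a brick of nonempty type, then \eqref{Eelem} filters
$\Lambda C(c)$ by shifts of the identity map of $\Z G$.  So it is acyclic
with zero torsion.  It follows that $\Lambda C$ is acyclic for every
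cellular complex $C$ in $\cN$.  Now $\tau$ is additive on mapping cones,
and by the last paragraph it takes the same value on homotopy equivalent
cellular complexes.  It therefore defines a homomorphism
$K_0\cN\to\Wh(G)$, which vanishes on the generators given by Proposition
\ref{Pgood}.  We conclude that
\begin{equation} \label{Ezero}
\tau(C)=0\quad\text{for every cellular complex $C$ in $\cN$.}
\end{equation}

Since $\Lambda$ makes $\cN$ acyclic, it induces a functor from $\cP/\cN$
to the derived category of $\Z G$.  Let $v$ be the origin of $\R^I$ and
put $P=P_v=G[v]$.  Lemma \ref{Lquot} with $J=\emptyset$ shows that
$\End_{\cP/\cN}(P)$ is free abelian on the fractions $\iota_m^{-1}f_g$
for $g\in G$.  Here $m$ is large, and $f_g\colon P\to G[v(m)]$ picks out
the generator at $v$ of the summand indexed by $g$.  The box $v(m)$ is
connected, so $\Lambda G[v(m)]=\Z G$, and $\Lambda$ takes this fraction
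to right multiplication by $g$.  Hence $\Lambda$ is a ring isomorphism
from $\End_{\cP/\cN}(P)$ onto $\End_{\Z G}(\Z G)$.

Finally let $u$ be an automorphism of $(\Z G)^n$.  It lifts to an
automorphism of $P^n$ in $\cP/\cN$.  Write this as $s^{-1}f$, where
$f,s\colon P^n\to C$ are chain maps to a cellular complex.  Both are
invertible in $\cP/\cN$, so their cones lie in $\cN$.  Since $\Lambda f$
is homotopic to $(\Lambda s)u$, we obtain from \eqref{Ezero}
\[
\tau(u)=\tau(\Lambda f)-\tau(\Lambda s)
=\tau(\cone f)-\tau(\cone s)=0.
\]
Every element of $\Wh(G)$ has the form $\tau(u)$, so $\Wh(G)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFL}
A.~Bartels, F.~T. Farrell and W.~L\"uck, \emph{The Farrell--Jones
conjecture for cocompact lattices in virtually connected Lie groups},
J. Amer. Math. Soc. \textbf{27} (2014), 339--388.

\bibitem{Bass}
H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

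\bibitem{BHS}
H.~Bass, A.~Heller and R.~G. Swan, \emph{The Whitehead group of a
polynomial extension}, Publ. Math. IH\'ES \textbf{22} (1964), 61--79.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Springer, New York, 1982.

\bibitem{BL}
R.~Burklund and I.~Levy, \emph{On the $K$-theory of regular coconnective
algebras}, Selecta Math. (N.S.) \textbf{29} (2023); arXiv:2112.14723.

\bibitem{CW}
G.~Cliff and A.~Weiss, \emph{Moody's induction theorem}, Illinois J.
Math. \textbf{32} (1988), 489--500.

\bibitem{Cohen}
M.~M. Cohen, \emph{A course in simple-homotopy theory}, Springer, New
York, 1973.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Springer, New
York, 1996.

\bibitem{FH}
F.~T. Farrell and W.~C. Hsiang, \emph{The Whitehead group of poly-(finite
or cyclic) groups}, J. London Math. Soc. (2) \textbf{24} (1981), 308--324.

\bibitem{FJ}
F.~T. Farrell and L.~E. Jones, \emph{Isomorphism conjectures in algebraic
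$K$-theory}, J. Amer. Math. Soc. \textbf{6} (1993), 249--297.

\bibitem{FL}
F.~T. Farrell and P.~A. Linnell, \emph{$K$-theory of solvable groups},
Proc. London Math. Soc. (3) \textbf{87} (2003), 309--336;
arXiv:math/0207138.

\bibitem{Hall}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London
Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{Moody}
J.~A. Moody, \emph{Induction theorems for infinite groups}, Bull. Amer.
Math. Soc. \textbf{17} (1987), 113--116.

\bibitem{Quinn}
F.~Quinn, \emph{Algebraic $K$-theory over virtually abelian groups},
J. Pure Appl. Algebra \textbf{216} (2012), 170--183.

\bibitem{Ringel}
C.~M. Ringel, \emph{Representations of $K$-species and bimodules},
J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Rob}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, second ed.,
Springer, New York, 1996.

\bibitem{Sau}
V.~Saunier, \emph{The fundamental theorem of localizing invariants},
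Ann. K-Theory \textbf{8} (2023), 609--643.

\bibitem{Sch}
M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math.
Z. \textbf{253} (2006), 97--134.

\bibitem{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of
schemes and of derived categories}, The Grothendieck Festschrift III,
Birkh\"auser, Boston, 1990, pp.~247--435.

\bibitem{Wald}
F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products},
Ann. of Math. (2) \textbf{108} (1978), 135--256.

\bibitem{Weg}
C.~Wegner, \emph{The Farrell--Jones conjecture for virtually solvable
groups}, J. Topol. \textbf{8} (2015), 975--1016.

\end{thebibliography}

\end{document}
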